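# The depth of the bifurcation curve and periodic solutions of perturbed autonomous systems

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Main result
3. Computation of the depth
4. Comparison with Makarenkov's theorem
5. Degenerate resonances of analytic systems
6. Cycles in $\mathbb R^n$. Comparison with the theorems of Malkin and Melnikov
7. Conclusion

## 1. Introduction

Let $f$ be a $C^1$ vector field, and let the generating system
$$\dot x=f(x),\qquad x\in\mathbb R^n,\tag{1.1}$$
have a cycle $\tilde x$ of least period $T$. We ask how many $T$-periodic solutions the perturbed system
$$\dot x=f(x)+\varepsilon g(t,x,\varepsilon)\tag{1.2}$$
must have near this cycle for all small $\varepsilon>0$. The function $g$ is $T$-periodic in $t$ and merely continuous. We call a $T$-periodic solution $x$ *$\eta$-close* if $\max_t|x(t)-\tilde x(t+\theta)|<\eta$ for some $\theta$. Until Section 6 we take $n=2$, identify $\mathbb R^2$ with $\mathbb C$, and assume the cycle positively oriented.

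Malkin [7] and Melnikov [10] obtained a periodic solution from each simple zero of a scalar bifurcation function. Both need the multiplier $+1$ of the system
$$\dot y=f'(\tilde x(t))y\tag{1.3}$$
to be geometrically simple. Degenerate cycles, for which this fails, were studied by Yagasaki [12] and by Rhouma and Chicone [11] under conditions on terms of higher order.

Makarenkov [8], continuing [4], gave a result that needs no information on the multipliers. Let $\hat z,\tilde z$ solve the adjoint of (1.3) with $\hat z(0)=\dot{\tilde x}(0)/|\dot{\tilde x}(0)|^2$ and $\tilde z(0)=i\dot{\tilde x}(0)$. Put
$$M^\sigma(\theta)=\int_{\sigma-T}^{\sigma}\Big(\langle\hat z(t),g(t-\theta,\tilde x(t),0)\rangle+i\langle\tilde z(t),g(t-\theta,\tilde x(t),0)\rangle\Big)dt.$$
The map $M=M^0=M_A+iM_E$ is a closed curve parametrized by $\mathbb T=\mathbb R/T\mathbb Z$. We call it the *bifurcation curve*. It defines a vector field $\Phi(\tilde x(\theta))=M(\theta)\dot{\tilde x}(\theta)$ on the cycle. (In [8] the limits of integration move with $\theta$. We fix them so that $M$ is always periodic. The resulting field is the end point of the deformation in [8, Lemma 2.3], so the index is the one used there.)

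Theorem 2.1 of [8] gives one $T$-periodic solution inside the cycle and one outside, under three conditions:

- **(A)** $M^\sigma(\theta)\ne0$ for all $\sigma,\theta$;
- **(B)** $\operatorname{ind}(\tilde x,\Phi)\ne1$;
- **(C)** the shifts of $\tilde x$ are the only $T$-periodic solutions of (1.1) in some neighbourhood of the cycle.

The later stability theorem of Makarenkov and Martynova [9, Theorem 2] also rests on (B).

We determine, for every continuous curve $M$, the exact number of periodic solutions that it guarantees. This number is not a function of the index. On each side of the cycle it equals the *depth* $\nu(M)$. For a curve in general position, the depth is the least number of times one must cross the curve to get from the origin to infinity.

The count needs neither (A) nor (B). The necessary and sufficient replacement for (B) is $\nu(M)>0$, and the depth can be arbitrarily large when the index equals $1$. We also find the exact number for analytic generating systems and for cycles in any dimension.

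The depth of a point relative to a generic curve is a known notion, see [3]. To define it for continuous curves we adapt the idea of Brown's $\varepsilon$-Nielsen number [2].

## 2. Main result

Let $M:\mathbb T\to\mathbb R^2$ be continuous. Put $R=\max|M|+1$ and $Z=[0,1]\times\mathbb T$. An *exit path* is a continuous map $\gamma:[0,1]\to\mathbb R^2$ with $\gamma(0)=0$ and $|\gamma(1)|\ge R$. Set
$$F_\gamma(s,\theta)=M(\theta)-\gamma(s),\qquad (s,\theta)\in Z.$$

For $0<\delta<1$, a *$\delta$-crossing* is a component $U$ of the set $\{|F_\gamma|<\delta\}$ that does not meet $\{0\}\times\mathbb T$. It lies in the interior of $Z$, and $|F_\gamma|=\delta$ on $\partial U$. We call it *essential* if the Brouwer degree $\deg(F_\gamma,U,0)$ is nonzero.

The number $n_\delta(\gamma)$ of essential $\delta$-crossings is finite, because $F_\gamma^{-1}(0)$ is compact. By additivity of the degree, it does not decrease when $\delta$ decreases. The *depth* of $M$ is
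$$\nu(M)=\lim_{\delta\to0}\ \min_\gamma\ n_\delta(\gamma)\in\{0,1,\dots,\infty\}.$$

**Theorem 2.1.** *Suppose that one side of the cycle contains, arbitrarily near the cycle, points that are not $T$-periodic for (1.1). Let $\eta>0$, and let $N\le\nu(M)$ be an integer. Then for all sufficiently small $\varepsilon>0$ system (1.2) has at least $N$ $\eta$-close $T$-periodic solutions. If (A) holds, they lie strictly on that side.*

*If both sides have the stated property, in particular under (C), then each side contributes $N$ solutions, and these $2N$ solutions are distinct.*

**Theorem 2.2.** *Let $M:\mathbb T\to\mathbb R^2$ be any continuous curve of finite depth. There are a field $f\in C^\infty$ with a cycle satisfying (C), a perturbation $g$ with bifurcation curve $M$, a number $\eta>0$ and a sequence $\varepsilon_k\downarrow0$ with the following property. For $\varepsilon=\varepsilon_k$, system (1.2) has exactly $2\nu(M)$ $\eta$-close $T$-periodic solutions, $\nu(M)$ on each side of the cycle.*

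*If $M$ has no zeros, then (A) holds and $g$ can be chosen independent of $\varepsilon$.*

Two lemmas prepare the proof of Theorem 2.1. The first is valid in any dimension.

Let $\phi_t$ be the flow of (1.1), and let $K$ be a compact neighbourhood of the cycle. Let $Y$ be the fundamental matrix of (1.3) with $Y(0)=I$, and let $\Sigma$ be the orthogonal complement of $\dot{\tilde x}(0)$. Put
$$G^\sigma(\theta)=\int_{\sigma-T}^\sigma Y(t)^{-1}g(t-\theta,\tilde x(t),0)\,dt,$$
$$\Delta(u)=\phi_T(\tilde x(0)+u)-\tilde x(0)-u,\qquad u\in\Sigma.$$
Let $p$ be continuous and $T$-periodic in $t$, with $|p-g(\cdot,\cdot,0)|\le\kappa$ on $\mathbb R\times K$. Consider the problem
$$\dot y=f(y)+\varepsilon p(t-\theta,y),\qquad y(\sigma)=\tilde x(\sigma)+u.\tag{2.1}$$

**Lemma 2.1.** *(a) For small $(u,\varepsilon,\kappa)$ every solution of (2.1) extends to $[\sigma,\sigma+T]$. As $(u,\varepsilon,\kappa)\to0$, it tends to $\tilde x$ there, and*
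$$y(\sigma+T)=\phi_T(y(\sigma))+\varepsilon\big(Y(\sigma)G^\sigma(\theta)+o(1)\big).\tag{2.2}$$
*Both limits are uniform in $\sigma\in[0,T]$, $\theta$, $p$ and the choice of the solution.*

*(b) For small $\varepsilon$, a $T$-periodic solution $x$ of (1.2) satisfies $x(-\theta)=\tilde x(0)+u$ for at most one pair $(\theta,u)\in\mathbb T\times\Sigma$ with $u$ in a fixed small neighbourhood of zero.*

*Proof.* (a) Extendability and convergence follow from Gronwall's inequality. Put $y_0(t)=\phi_{t-\sigma}(y(\sigma))$. The function $\xi=(y-y_0)/\varepsilon$ satisfies
$$\dot\xi=\Big(\int_0^1f'\big(y_0+\lambda(y-y_0)\big)d\lambda\Big)\xi+p(t-\theta,y),\qquad \xi(\sigma)=0.$$
The matrix tends uniformly to $f'(\tilde x(t))$, and the free term to $g(t-\theta,\tilde x(t),0)$. Variation of constants and the identity $Y(t+T)=Y(t)Y(T)$ give (2.2).

(b) Given two pairs, put $y_j(t)=x(t-\theta_j)$. Then $y_2(t)=y_1(t+\tau)$, where $\tau\equiv\theta_1-\theta_2 \pmod T$ and $|\tau|\le T/2$. By (a), both $y_j$ are close to $\tilde x$. Since $T$ is the least period, $\tau$ is small. Near $t=0$ the function $\langle y_1(t)-\tilde x(0),\dot{\tilde x}(0)\rangle$ has positive derivative, and it vanishes at $0$ and at $\tau$. Hence $\tau=0$ and the pairs coincide. ∎

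In the plane we have $M^\sigma=QG^\sigma$, where $Q\xi=\langle\hat z(0),\xi\rangle+i\langle\tilde z(0),\xi\rangle$ is a real-linear isomorphism.

**Lemma 2.2.** *For every $\delta\in(0,1)$ and $\eta>0$ there is $\rho>0$ with the following property. Let $0<\varepsilon<\rho$, let $u:[0,1]\to\Sigma$ be continuous and injective with $|u|<\rho$, and let $\gamma$ be an exit path with*
$$|\gamma(s)+\varepsilon^{-1}Q\Delta(u(s))|\le\delta/4,\qquad s\in[0,1].$$
*Then every essential $\delta$-crossing contains a point $(s,\theta)$ for which (1.2) has an $\eta$-close $T$-periodic solution with $x(-\theta)=\tilde x(0)+u(s)$. Different crossings give different solutions.*

*Proof.* Choose smooth functions $p_j$, $T$-periodic in $t$, that converge to $g(\cdot,\cdot,\varepsilon)$ uniformly on $\mathbb R\times K$. Let $y$ solve (2.1) with $p=p_j$, $\sigma=0$ and $u=u(s)$. The map
$$F_j(s,\theta)=\varepsilon^{-1}Q\big(y(T)-y(0)\big)$$
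is continuous on $Z$. By (2.2), $|F_j-F_\gamma|\le\delta/2$ if $\rho$ is small and $j$ is large.

Hence $F_j$ has a zero $(s_j,\theta_j)$ in any given essential crossing $U$. These zeros lie in the compact set $U\cap\{|F_\gamma|\le\delta/2\}$. By the Arzelà–Ascoli theorem, along a subsequence they converge to a point $(s,\theta)\in U$ and the corresponding solutions converge as well. The limit $y$ solves (2.1) with $p=g(\cdot,\cdot,\varepsilon)$, and $y(T)=y(0)$. Extend $y$ periodically and put $x(t)=y(t+\theta)$. Closeness and distinctness follow from Lemma 2.1. ∎

*Proof of Theorem 2.1.* Fix $\delta$ such that $n_\delta(\gamma)\ge N$ for all exit paths, and take $\rho$ from Lemma 2.2.

An orbit passing near the cycle meets $\tilde x(0)+\Sigma$ near $\tilde x(0)$, on the same side of the cycle. So there is a small $u_0\in\Sigma$, pointing to the given side, with $|u_0|<\rho$ and $\Delta(u_0)\ne0$. For all small $\varepsilon$,
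$$\gamma(s)=-\varepsilon^{-1}Q\Delta(su_0)$$
is an exit path. Lemma 2.2 with $u(s)=su_0$ gives $N$ solutions. They have $s>0$, so by Lemma 2.1(b) the solutions obtained from the two sides differ.

Suppose that a $T$-periodic solution meets the cycle, say $x(t_0)=\tilde x(\sigma)$. Apply (2.2) to $y(t)=x(t-\theta)$ with $\theta=\sigma-t_0$ and $u=0$. This gives $G^\sigma(\theta)=o(1)$, which under (A) is impossible for small $\varepsilon$. Thus under (A) each solution stays on its side. ∎

For Theorem 2.2 we first remove all inessential zeros. The next lemma is an analogue of the minimum theorem of [2].

**Lemma 2.3.** *For every exit path $\gamma$ and every $\delta\in(0,1)$ there is a Lipschitz map $F:Z\to\mathbb R^2$ with $|F-F_\gamma|<3\delta$ that has exactly $n_\delta(\gamma)$ zeros, none of them on $\partial Z$.*

*Proof.* By Sard's theorem there is a smooth map $F^0$ with $|F^0-F_\gamma|<\delta/2$ and finitely many zeros, none on $\partial Z$. Let $U$ be a component of $\{|F_\gamma|<\delta\}$ that contains some of them. Join these zeros by a simple polygonal arc in $U$, and thicken it to a polygonal disc $B\subset U$ containing them in its interior.

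If $U$ is a crossing, identify $B$ with the unit disc by a bi-Lipschitz map. The winding number of $F^0|_{\partial B}$ is $\pm\deg(F_\gamma,U,0)$. For $0\le\lambda\le1$ and $|\omega|=1$ define $F$ as follows.

- If the degree is nonzero, put $F(\lambda\omega)=\lambda F^0(\omega)$. This map has one zero.
- If the degree is zero, write $F^0=e^\ell$ on $\partial B$ and put $F(\lambda\omega)=\exp\big(\lambda\ell(\omega)+(1-\lambda)\ell(1)\big)$. This map has no zeros.

If $U$ meets $\{0\}\times\mathbb T$, start the polygonal arc there, so that $B\cap\partial Z$ is an arc of $\partial B$. On $B$, compose $F^0$ with a Lipschitz retraction of $B$ onto the closure of the rest of $\partial B$. The result has no zeros.

Outside these discs put $F=F^0$. On each disc $|F|<3\delta/2$ and $|F_\gamma|<\delta$, which gives the estimate. ∎

Next we describe a model system. Near a circle of length $T$ use coordinates $(\varphi,r)$, where $\varphi\in\mathbb T$ is arc length and $r$ is the distance along the inner normal. Consider
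$$(\dot\varphi,\dot r)=(1,0)+T^{-1}X(\varphi-t,r),\qquad X(\theta,r)=D(r)+\varepsilon h(\theta,r,\varepsilon),\tag{2.3}$$
where $D$ is smooth, $D(0)=D'(0)=0$, and $h$ is continuous. A cut-off extends this system to the plane.

The circle $r=0$ is a cycle of the generating system, and $\hat z,\tilde z$ are the gradients of $\varphi,r$ along it. Therefore $M^\sigma(\theta)=h(\theta,0,0)$ for every $\sigma$. For small $\eta$, each zero of $X$ with $|r|<\eta$ gives an $\eta$-close solution. Conversely, each $\eta$-close solution gives a $T$-periodic solution $\zeta=(\varphi-t,r)$ of $\dot\zeta=T^{-1}X(\zeta)$ in the strip $\mathbb R\times(-\eta,\eta)$.

The following is an elementary form of Yorke's bound for periods [13].

**Lemma 2.4.** *Let $\zeta$ be a $T$-periodic solution of $\dot\zeta=T^{-1}X(\zeta)$ in a Euclidean space. If $X$ has Lipschitz constant $L<1$ on the orbit, then $\zeta$ is constant.*

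*Proof.* Let $v=\max|\dot\zeta|$. The orbit has diameter at most $Tv$, so any two values of $\dot\zeta$ differ by at most $Lv$. The mean of $\dot\zeta$ is zero, so $v\le Lv$. ∎

In particular, (2.3) satisfies (C) whenever $D(r)\ne0$ for $r\ne0$.

*Proof of Theorem 2.2.* We place optimal exit paths in the function $D$ at rapidly decreasing scales.

Write $\nu=\nu(M)$. Take $\delta_k\downarrow0$ with $\delta_1<1/10$, and exit paths having exactly $\nu$ essential $\delta_k$-crossings. Let $F_k$ be the maps that Lemma 2.3 assigns to them. Approximate the $k$-th path by a smooth path $\gamma_k$ that is constant near its ends and avoids the origin. This is possible because a smooth path has an image of measure zero. Put $h_k(s,\theta)=F_k(s,\theta)+\gamma_k(s)$. For a close enough approximation,
$$|h_k-M|<4\delta_k,\qquad |\gamma_k(1)|>\max|M|+\tfrac12,$$
$$|\gamma_k(0)|<\delta_k,\qquad 2|\gamma_k(0)|<\min_\theta|F_k(0,\theta)|.\tag{2.4}$$

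Let $a_k=4^{-k}$ and $I_k=[a_k,2a_k]$, and use the parameter $s=r/a_k-1$ on $I_k$. Put $h_*(\theta,r)=h_k(s,\theta)$ on $I_k$, and interpolate linearly in $r$ on the gaps $[a_k/2,a_k]$. Set $h_*(\theta,0)=M(\theta)$ and extend evenly in $r$. Then $h_*$ is continuous, it is Lipschitz on each strip $a_k/2\le r\le2a_1$, and $|h_*-M|<4\delta_k$ for $|r|\le2a_k$.

Choose $\varepsilon_k\downarrow0$ such that $\varepsilon_k/a_k\to0$ and
$$\varepsilon_{k+1}\max|\gamma_{k+1}|<\varepsilon_k\min|\gamma_k|,\qquad \varepsilon_k\operatorname{Lip}\big(h_*|_{r\ge a_k/2}\big)<\tfrac12.$$
Put $D(r)=-\varepsilon_k\gamma_k(s)$ on $I_k$. On each gap interpolate the modulus and the argument of $D$ separately, using a smooth monotone step function that is constant near its ends.

The derivatives of $D$ of orders $0,\dots,k$ on $[a_k/2,2a_k]$ are bounded by $C_k\varepsilon_k$, where $C_k$ does not depend on the sequence $(\varepsilon_j)$. We also require $C_k\varepsilon_k\to0$. Then the even extension of $D$, with $D(0)=0$, is $C^\infty$, is flat at $0$, and vanishes only there. By construction,
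$$|D(r)|\le\varepsilon_k|\gamma_k(0)|\quad(|r|\le a_k),\qquad |D(r)|\ge\varepsilon_k|\gamma_k(1)|\quad(|r|\ge2a_k).\tag{2.5}$$
Fix a small $\eta$ with $|D'|<1/2$ on $[-\eta,\eta]$. From now on $k$ is large and $\varepsilon=\varepsilon_k$.

For general $M$, take
$$h(\theta,r,\varepsilon)=h_*\big(\theta,\max\{|r|,a(\varepsilon)\}\big),$$
where $a$ is continuous and nondecreasing, $a(0)=0$ and $a(\varepsilon_k)=a_k$. By (2.4) and (2.5):

- for $|r|\in I_k$ we have $X=\varepsilon_kF_k$, which gives $\nu$ zeros on each side;
- for $|r|\ge2a_k$ we have $|D|>\varepsilon_k|h|$, so $X\neq0$;
- for $|r|\le a_k$ we have $X/\varepsilon_k=F_k(0,\theta)+\gamma_k(0)+D(r)/\varepsilon_k\ne0$.

The Lipschitz constant of $X$ in $|r|<\eta$ is less than $1$. By Lemma 2.4 there are exactly $2\nu$ $\eta$-close solutions.

If $M$ has no zeros, take $h=h_*$ instead. For $|r|\ge a_k$ nothing changes. For $|r|\le a_k$ we have $|X/\varepsilon_k-M(\theta)|<5\delta_k$, so again $X\ne0$ there. A $T$-periodic orbit contained in $|r|\ge a_k/2$ is constant by Lemma 2.4. An orbit through a point $(\theta_0,r_0)$ with $|r_0|<a_k/2$ moves by $O(\varepsilon_k)=o(a_k)$ in time $T$. Hence $\langle X,M(\theta_0)\rangle>0$ along it during this time, and it is not $T$-periodic. ∎

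## 3. Computation of the depth

Call $M$ *tame* if it has finitely many multiple points and is either a $C^1$ immersion or a nonconstant real-analytic map. Its image is then a finite graph. The components of the complement are called *faces*.

A closed disc $B$ with centre $p$ is *admissible* if $M^{-1}(B)$ is a union of finitely many disjoint closed intervals, possibly none, with the following properties:

- each interval is mapped injectively onto an arc through $p$ that meets $\partial B$ exactly in its two ends;
- different arcs have only $p$ in common.

The intervals are the *branches* of $B$, and the arcs cut the interior of $B$ into *sectors*. All small discs with a given centre $p$ are admissible. Indeed, $M^{-1}(p)$ is finite, and $|M-p|$ is strictly monotone on each side of each of its points.

For a branch $J$ and a sector $S$, put $\chi_J(S)=1$ if $S$ lies to the left of $M(J)$, and $\chi_J(S)=0$ otherwise. A step between two sectors $S,S'$ of one disc *costs* $\sum_J|\chi_J(S)-\chi_J(S')|$, the number of branches separating them. Movement inside a face is free.

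For a face $W$, let $d(W)$ be the least cost of reaching the unbounded face from $W$. Let $d(M)$ be the minimum of $d(W)$ over the faces whose closure contains the origin.

We say that $M$ is in *general position* if it is a tame immersion that avoids the origin and has only transversal double points. Then $d(M)$ is simply the least number of edges one must cross to get from the origin to infinity.

**Theorem 3.1.** *If $M$ is tame, then $\nu(M)=d(M)$. In particular, a curve in general position has positive depth if and only if it separates the origin from infinity.*

*Proof.* **Upper bound.** Realize a cheapest chain of steps by an exit path that passes through the centre of the disc at each step, and otherwise stays in the faces for $s>0$. The zeros of $F_\gamma$ with $s>0$ correspond to pairs consisting of a step $S\to S'$ and a branch $J$. The index of such a zero is $\pm(\chi_J(S)-\chi_J(S'))$. Every essential crossing contains a zero of nonzero index, so $n_\delta(\gamma)\le d(M)$ for all $\delta$.

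The lower bound requires one $\delta$ that serves all paths. To find it, we extend $d$ to curves that are only uniformly close to $M$.

**Local extension.** Write $d(S)$ for the value of $d$ on the face containing the sector $S$. For an admissible disc $B$ and an integer vector $\chi=(\chi_J)$ put
$$d_B(\chi)=\min_S\Big(d(S)+\sum_J|\bar\chi_J-\chi_J(S)|\Big),\qquad \bar\chi_J=\min\{1,\max\{0,\chi_J\}\}.$$
By the definition of $d$, we have $d_B(\chi(S))=d(S)$. Changing one coordinate of $\chi$ by any amount changes $d_B$ by at most $1$.

Let $\frac12B$ be the concentric disc of half the radius. Let $\widehat M$ be a continuous closed curve with $\max|\widehat M-M|$ less than a quarter of the radius of $B$, and let $q\in\frac12B\setminus\widehat M(\mathbb T)$. For each branch $J$ form a loop from three parts: the path $\widehat M|_J$, the two segments joining its ends to those of $M|_J$, and the counterclockwise arc of $\partial B$ from the end of $M|_J$ to its beginning. Let $\chi_J(q,\widehat M)$ be the winding number of this loop about $q$. It equals $\chi_J(S)$ when $\widehat M=M$ and $q\in S$. Put
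$$H_B(q,\widehat M)=d_B\big(\chi(q,\widehat M)\big).$$

**Consistency.** Let $B'\subset\operatorname{int}B$ be admissible, with centre $p'$. We claim that $H_B=H_{B'}$ wherever both are defined.

Each branch of $B'$ lies in a branch of $B$. A branch $J$ of $B$ contains at most one branch $J'$ of $B'$, since $M|_J$ is injective. If it contains none, its loop avoids $\frac12B'$, so $\chi_J(q,\widehat M)=\chi_J(p',M)$. If it contains $J'$, the difference of the two loops is a closed chain that avoids $\frac12B'$ and depends continuously on $\widehat M$. Thus $\chi_J-\chi_{J'}$ does not depend on $(q,\widehat M)$. It vanishes for $\widehat M=M$, so it always vanishes.

If $p'=p$, the branches and sectors of the two discs correspond bijectively, and the claim follows. If $p'\ne p$, then $B'$ has at most one branch. The truncated vector $\bar\chi$ for $B'$ is then that of some sector $S'$ of $B'$, and the truncated vector for $B$ is that of the sector $S\supset S'$. Both functions equal $d(S)=d(S')$. This proves the claim.

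**Lower bound.** Cover the disc $|q|\le R$ by the interiors of finitely many discs $\frac12B_i$ with $B_i$ admissible. Include one centred at the origin, and cover the circle $|q|=R$ using discs without branches. Then cover each compact set $\frac12B_i\cap\frac12B_j$ by the halves of finitely many admissible discs lying in $\operatorname{int}(B_i\cap B_j)$. Let $3\delta$ be less than $1$ and less than a quarter of every radius used.

By consistency, the functions $H_{B_i}$ define a single function $H(q,\widehat M)$ for $|q|\le R$, $|\widehat M-M|<3\delta$ and $q\notin\widehat M(\mathbb T)$. It satisfies $H\ge d(M)$ when $q=0$, and $H=0$ when $|q|=R$.

Let $\gamma$ be any exit path, and take $F$ from Lemma 2.3. Consider the function
$$s\mapsto H\big(\gamma(s),\,F(s,\cdot)+\gamma(s)\big)$$
up to the first time at which $|\gamma|=R$. It is defined and locally constant except at the finitely many $s$ where $F(s,\cdot)$ has zeros. At such an $s$, the coordinate $\chi_J$ can change only if $F$ vanishes somewhere on $\{s\}\times J$. The branches are disjoint, so the jump is at most the number of zeros of $F(s,\cdot)$.

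The function falls from at least $d(M)$ to $0$. Hence $n_\delta(\gamma)\ge d(M)$. ∎

**Remark 3.1.** If $M$ is in general position, the perturbation in Theorem 2.2 can be taken as smooth as $M$. Choose each $\gamma_k$ to cross exactly $d(M)$ edges and put $F_k=M-\gamma_k$, so that $h_*=M$.

For curves that are not tame, the depth can be estimated by degrees. If $M$ has no zeros, let $w$ be its winding number about the origin. The tangent to the cycle makes one turn, so $w=\operatorname{ind}(\tilde x,\Phi)-1$.

**Theorem 3.2.** *Let $M$ be continuous and without zeros.*

*(a) We have $\nu(M)\ge|w|$.*

*(b) Let $w=0$ and write $M=e^L$ with $L$ continuous on $\mathbb T$. Suppose that for some integer $j\ne0$ the map $E(\theta,\theta')=L(\theta)-L(\theta')-2\pi ij$ has nonzero degree on an open set $V\subset\mathbb T^2$. Then $\nu(M)\ge2$.*

*Proof.* (a) We use the root classes of Nielsen theory, cf. [1]. Let $w\ne0$ and $2\delta<\min|M|$. For an exit path $\gamma$, let $s_0$ be the last time at which $|\gamma|=\delta$. No crossing meets the circle $s=s_0$.

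On $[s_0,1]\times\mathbb T$ write $\gamma/M=\Psi^{|w|}$, where $\Psi$ is continuous and has winding number $\pm1$ in $\theta$. We have $|\Psi|<1$ at $s=s_0$ and $|\Psi|>1$ at $s=1$. So $\Psi$ has degree $\pm1$ over each $|w|$-th root of unity $\omega$.

On the closure of a crossing $U$ lying in this annulus, $|\Psi^{|w|}-1|<1/2$. Hence $\Psi(\overline U)$ lies in one component of $\{z:|z^{|w|}-1|<1/2\}$, and this component contains exactly one root $\omega$. On $\overline U$ the map $F_\gamma$ equals $\Psi-\omega$ times a nonvanishing factor, so the two maps have the same degree. Each root therefore accounts for its own essential crossing.

(b) Exchanging $\theta$ and $\theta'$ and shrinking $V$, assume that $j>0$ and $|E|\le1$ on $\overline V$. The map $M(\theta)-M(\theta')=M(\theta')(e^E-1)$ then has nonzero degree on $V$, and its modulus on $\partial V$ is at least some $c>0$. Let $6\delta<\min\{1,c,\min|M|\}$.

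Suppose that $n_\delta(\gamma)=0$. The map $F$ of Lemma 2.3 has no zeros. It has a continuous argument $\alpha$ on $Z$ with $|\alpha(0,\cdot)-\operatorname{Im}L|<\pi/6$. Put
$$b(s,\theta,\theta')=\alpha(s,\theta)-\alpha(s,\theta')-\pi.$$
On $\overline V$ we have $b>0$ at $s=0$. At $s=1$ we have $b<0$, because $F(1,\cdot)$ lies in an open half-plane bounded by a line through the origin.

The map $(F(s,\theta)-F(s,\theta'),\,b)$ on $(0,1)\times V$ is therefore linearly homotopic to $(M(\theta)-M(\theta'),\,\frac12-s)$ without zeros on the boundary. So it has a zero. There two equal nonzero numbers have arguments differing by $\pi$, which is absurd.

Thus $n_\delta(\gamma)\ge1$. The degrees of all crossings add up to $\pm w=0$, so $n_\delta(\gamma)\ge2$. ∎

## 4. Comparison with Makarenkov's theorem

By Theorem 3.2(a), condition (B) implies $\nu(M)\ge1$. Hence Theorem 2.1 contains the existence and location statements of [8, Theorem 2.1]. Together with Theorem 2.2 it gives the following.

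**Corollary 4.1.** *Let $M$ be a continuous closed curve without zeros. The following are equivalent:*

1. *Every system with bifurcation curve $M$ that satisfies (A) and (C) has, for each $\eta>0$ and all small $\varepsilon>0$, an $\eta$-close $T$-periodic solution on each side of the cycle.*
2. $\nu(M)>0$.

The next example shows that the index can miss any number of solutions.

**Example 4.1.** Let $\omega:\mathbb R\to\mathbb C$ be of class $C^1$, with $\omega(0)=\omega'(0)=0$ and no other zeros. Let $\pi k<\lambda<\pi(k+1)$ for an integer $k\ge1$. For $x\in\mathbb C$ consider
$$\dot x=ix\big(1+\omega(|x|^2-1)\big)+\varepsilon\,ix\exp\big(\operatorname{Re}(xe^{-it})+i\lambda\operatorname{Im}(xe^{-it})\big).\tag{4.1}$$
For $\omega(\rho)=2^{p-2}\rho^p$ with $p\ge2$, the generating system is that of [8, Section 5], up to scaling and reflection.

The cycle $\tilde x(t)=e^{it}$ satisfies (C), by Lemma 2.4 applied to $\zeta=xe^{-it}$. The matrix $Y(t)$ is multiplication by $e^{it}$, so
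$$M^\sigma(\theta)=M(\theta)=2\pi\exp(\cos\theta+i\lambda\sin\theta).$$
Thus (A) holds, but $\operatorname{ind}(\tilde x,\Phi)=1$ and the theorem of [8] gives no solutions.

The curve $M$ is in general position. Its double points are $M(\theta)=M(-\theta)$ with $\lambda\sin\theta\in\{\pi,\dots,k\pi\}$. Under $z\mapsto2\pi e^z$ it lifts to the ellipses
$$\cos\theta+i\lambda\sin\theta+2\pi ij,\qquad j\in\mathbb Z.$$
Every point of the imaginary axis lies strictly inside at least $k$ of them. A path from $\operatorname{Re}z=-\infty$ to $\operatorname{Re}z=+\infty$ must therefore enter and leave at least $k$ ellipses. The line $\operatorname{Im}z=\pi(k-1)$ meets exactly $k$ ellipses, each twice. By Theorem 3.1, $\nu(M)=2k$.

Consequently, *for all small $\varepsilon>0$ system (4.1) has at least $4k$ solutions of period $2\pi$ near the unit circle, $2k$ strictly inside it and $2k$ strictly outside.*

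**Remark 4.1.** The solutions of Theorem 2.1 approach the family of shifts of $\tilde x$, so they converge to a single shift along subsequences. The convergence to a fixed shift stated in [8] must also be read in this sense. Indeed, take (2.3) with $T=2\pi$, $h=e^{i\theta}$ and $D(r)=-\exp(-r^{-2}+i/|r|)$. Conditions (A), (B) and (C) hold. By Lemma 2.4 there are exactly two periodic solutions near the cycle, and both have phase $\sqrt{\ln(1/\varepsilon)}$ modulo $2\pi$.

## 5. Degenerate resonances of analytic systems

The extremal systems of Theorem 2.2 are degenerate to infinite order. For analytic $f$, as in the examples of [8], the exit path is asymptotically straight, and only rays need be considered.

The *number of sign changes* of a continuous real function is the supremum of the number of disjoint closed arcs at whose ends it has opposite signs. If this number is $c<\infty$, the domain splits at $c$ points into pieces on which the function is alternately nonnegative and nonpositive. The function is then a uniform limit of piecewise linear functions with exactly $c$ zeros.

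Let $M$ have no zeros, and let $\psi:\mathbb R\to\mathbb R$ be a continuous argument of $M$. Let $c(\beta)$ be the number of sign changes of $\sin(\psi-\beta)$, counted on arcs of $\mathbb T$ on which $\cos(\psi-\beta)>0$. This is the number of times $M$ crosses the ray of direction $e^{i\beta}$. Put
$$\nu^*(M)=\min_\beta c(\beta).$$
We have $c(\beta)>0$ exactly when some $\beta+2\pi j$ lies strictly between $\inf\psi$ and $\sup\psi$. Hence
$$\nu^*(M)>0\iff\sup\psi-\inf\psi>2\pi.$$

**Theorem 5.1.** *Let $f$ be real-analytic near the cycle, let (C) hold, and let $M$ have no zeros. Then Theorem 2.1 holds with $\nu^*(M)$ in place of $\nu(M)$.*

*For every continuous $M$ without zeros and with $\nu^*(M)<\infty$, this bound is attained along a sequence $\varepsilon_k\downarrow0$ by such a system, with $g$ allowed to depend on $\varepsilon$.*

*Proof.* Let $e\in\Sigma$ be the unit vector pointing to the chosen side. By analyticity and (C),
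$$-Q\Delta(re)=r^p(v+O(r))$$
for some $p\ge1$ and $v=|v|e^{i\beta}\ne0$. Put $u(s)=(\varepsilon Rs/|v|)^{1/p}e$. As $\varepsilon\to0$, the path $-\varepsilon^{-1}Q\Delta(u(s))$ tends uniformly to $\gamma(s)=Rse^{i\beta}$.

Take $N$ disjoint arcs $J$ as in the definition of $c(\beta)$. On the rectangle $[0,1]\times J$, the real part of $e^{-i\beta}F_\gamma$ has opposite signs at $s=0$ and $s=1$. The imaginary part has opposite signs on the other two sides. So the degree is $\pm1$, and for small $\delta$ each rectangle contains an essential $\delta$-crossing. Lemma 2.2 gives the solutions. Their location and distinctness follow as in Theorem 2.1.

For sharpness, let $\beta$ minimize $c$. By the approximation described above, there are Lipschitz curves $M_k\to M$ without zeros that meet the ray of direction $e^{i\beta}$ for exactly $c(\beta)$ values of $\theta$. Choose $\varepsilon_k\downarrow0$ with $\varepsilon_k\operatorname{Lip}M_k<1/2$. Define $h$ by
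$$h(\theta,r,\varepsilon_k)=M_k(\theta),\qquad h(\theta,r,0)=M(\theta)\tag{5.1}$$
and linear interpolation in $\varepsilon$. In (2.3) take $D(r)=-r^2e^{i\beta}$. For $\varepsilon=\varepsilon_k$ the field $X$ has exactly $c(\beta)$ zeros on each side, and Lemma 2.4 excludes other periodic solutions near the cycle. ∎

Condition (B) asks that $\Phi$ make a nonzero net number of turns relative to the tangent. For analytic $f$ it is enough that the angle between them range over an interval longer than $2\pi$, and this threshold is exact.

## 6. Cycles in $\mathbb R^n$. Comparison with the theorems of Malkin and Melnikov

Now let $n\ge2$ be arbitrary, and let $m=\dim\ker(Y(T)-I)$ be the geometric multiplicity of the multiplier $+1$. Choose a basis $z_1,\dots,z_m$ of the $T$-periodic solutions of the adjoint of (1.3). In this section the bifurcation curve is
$$M(\theta)=\Big(\int_0^T\langle z_j(t),g(t-\theta,\tilde x(t),0)\rangle\,dt\Big)_{j=1}^m\in\mathbb R^m.$$
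For $n=m=2$ and the basis $\hat z,\tilde z$, it is the curve considered so far. Put
$$\mathcal N(M)=\begin{cases}\text{the number of sign changes of }M,&m=1,\\ 2\nu(M),&m=2,\\ 0,&m\ge3.\end{cases}$$

**Theorem 6.1.** *Let (C) hold, let $\eta>0$, and let $N\le\mathcal N(M)$ be an integer. Then for all small $\varepsilon>0$ system (1.2) has at least $N$ $\eta$-close $T$-periodic solutions.*

*Conversely, let $1\le m\le n$, and let $M:\mathbb T\to\mathbb R^m$ be continuous with $\mathcal N(M)<\infty$. Then some system (1.2) in $\mathbb R^n$, with $f\in C^\infty$ satisfying (C), has bifurcation curve $M$ and exactly $\mathcal N(M)$ $\eta$-close $T$-periodic solutions, for some $\eta>0$ and along a sequence $\varepsilon_k\downarrow0$.*

The theorems of Malkin and Melnikov belong to the case $m=1$. There the lower bound is the familiar topological form of their results, see [5] for an algebraically simple multiplier and [6] for stability. We include it to complete the classification.

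*Proof.* Put $Q\xi=(\langle z_j(0),\xi\rangle)_{j=1}^m$. Then $M=QG^0$, and $E=\ker Q$ is the range of $Y(T)-I$. Since $Y(T)-I$ annihilates $\dot{\tilde x}(0)$, the space $E$ is also the range of $\Delta'(0)=(Y(T)-I)|_\Sigma$.

Let $P$ be a projection onto $E$. A vector vanishes if and only if both $P$ and $Q$ annihilate it. The map $P\Delta$ is a submersion at $0$. Hence $\Sigma$ has local $C^1$ coordinates $u=u(r,v)$, with $r\in\mathbb R^{m-1}$ and $v\in E$, such that $u(0,0)=0$ and $P\Delta(u(r,v))=v$.

Put $D(r)=Q\Delta(u(r,0))$. By (C), $D(r)\ne0$ for small $r\ne0$. Since $Q\Delta'(0)=0$,
$$Q\Delta(u(r,v))=D(r)+o(|v|)\qquad\text{as }(r,v)\to0.$$

Let $B\subset E$ be the open ball of radius $\max|PG^0|+1$ about the origin. Consider (2.1) with $\sigma=0$ and $u=u(r,\varepsilon v)$, where $v\in\overline B$. By Lemma 2.1, as $(r,\varepsilon,\kappa)\to0$,
$$\begin{aligned}\varepsilon^{-1}Q(y(T)-y(0))&=\varepsilon^{-1}D(r)+M(\theta)+o(1),\\ \varepsilon^{-1}P(y(T)-y(0))&=v+PG^0(\theta)+o(1).\end{aligned}\tag{6.1}$$

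Let $m=2$. Fix $\delta$ with $2n_\delta(\gamma)\ge N$ for all exit paths. Take $r_0\ne0$, of either sign, so small that the errors in (6.1) are below $\delta/2$ for $|r|\le|r_0|$ and small $\varepsilon,\kappa$. Put $r=sr_0$. For small $\varepsilon$, the path $\gamma(s)=-\varepsilon^{-1}D(sr_0)$ is an exit path.

Let $U$ be an essential $\delta$-crossing of $\gamma$, and let $p$ be smooth. The map (6.1) on $U\times B$ is linearly homotopic to $(F_\gamma,v)$ without zeros on the boundary. So it has a zero, and $|F_\gamma|\le\delta/2$ there. Letting $p\to g(\cdot,\cdot,\varepsilon)$ as in Lemma 2.2, we obtain a periodic solution with $(s,\theta)\in U$. By Lemma 2.1(b), different crossings and different signs of $r_0$ give different solutions.

For $m=1$ the variable $r$ is absent and $D=0$. The same argument applies with $U$ replaced by an arc at whose ends $M$ has opposite signs. For $m\ge3$ there is nothing to prove.

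For sharpness, use coordinates $(\varphi,r,v)\in\mathbb T\times\mathbb R^{m-1}\times\mathbb R^{n-m}$ near a circle in $\mathbb R^n$. Take (2.3) for $(\varphi,r)$, together with $\dot v=-v$. Let the $z_j$ be the gradients of $\varphi,r_1,\dots,r_{m-1}$ along the cycle. All periodic solutions near the cycle have $v=0$.

- For $m=2$, use the system of Theorem 2.2.
- For $m=1$, use (5.1) with functions $M_k$ having exactly $\mathcal N(M)$ zeros.
- For $m\ge3$, take $D(r)=|r|^2e_1$, and use (5.1) with smooth curves $M_k\to M$ that miss the line $\mathbb Re_1$. Such curves exist because the line has codimension at least $2$. Then $X$ has no zeros for $\varepsilon=\varepsilon_k$.

In the last two cases Lemma 2.4 completes the count. ∎

## 7. Conclusion

For a planar cycle satisfying (C), the number of $T$-periodic solutions that the bifurcation curve guarantees for all small $\varepsilon$ is exactly twice its depth. The index records the signed number of crossings between the curve and a path to infinity, while the depth records how many crossings cannot be avoided. For tame curves it is found by a shortest-path computation in a finite graph. For analytic generating systems and curves without zeros, paths are replaced by rays.

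In $\mathbb R^n$ the depth gives the exact answer when the multiplier $+1$ has geometric multiplicity two. For higher multiplicity, the bifurcation curve alone guarantees no solutions. All these bounds are optimal among statements in terms of the bifurcation curve. A particular system may have further solutions produced by terms of higher order.

## References

1. R. Brooks, Nielsen root theory, in *Handbook of Topological Fixed Point Theory*, Springer, 2005.
2. R. F. Brown, Epsilon Nielsen fixed point theory, *Fixed Point Theory Appl.* (2006), Article ID 29470.
3. H.-C. Chang, J. Erickson, Untangling planar curves, arXiv:1702.00146.
4. M. Kamenskii, O. Makarenkov, P. Nistri, Periodic solutions of periodically perturbed planar autonomous systems: a topological approach, arXiv:0709.4643.
5. M. Kamenskii, O. Makarenkov, P. Nistri, A continuation principle for a class of periodically perturbed autonomous systems, arXiv:0709.4677.
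6. O. Makarenkov, R. Ortega, Asymptotic stability of forced oscillations emanating from a limit cycle, arXiv:0909.4366.
7. I. G. Malkin, On Poincaré's theory of periodic solutions, *Prikl. Mat. Mekh.* 13 (1949), 633–646.
8. O. Yu. Makarenkov, Poincaré index and periodic solutions of perturbed autonomous systems, arXiv:0710.0006.
9. O. Yu. Makarenkov, I. S. Martynova, Degenerate resonances and their stability in planar systems with small negative divergence, arXiv:1112.4075.
10. V. K. Melnikov, On the stability of a center for time-periodic perturbations, *Trudy Moskov. Mat. Obshch.* 12 (1963), 3–52.
11. M. B. H. Rhouma, C. Chicone, On the continuation of periodic orbits, *Methods Appl. Anal.* 7 (2000), 85–104.
12. K. Yagasaki, The Melnikov theory for subharmonics and their bifurcations in forced oscillations, *SIAM J. Appl. Math.* 56 (1996), 1720–1765.
13. J. A. Yorke, Periods of periodic solutions and the Lipschitz constant, *Proc. Amer. Math. Soc.* 22 (1969), 509–512.
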